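\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{mainThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}
\newtheorem{Question}[subsubsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Shb}{\operatorname{Sh}_{[b]}}
\newcommand{\Ig}{\operatorname{Ig}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Df}{\operatorname{Def}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OC}{\mathcal{O}_C}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
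\newcommand{\Q}{\mathbb{Q}}
\newcommand{\leaf}{\mathcal{C}}
\newcommand{\He}{\mathscr{H}}
\newcommand{\perf}{\mathrm{perf}}

\title{Nowhere density of Hecke orbits in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an equal characteristic form of the nowhere density conjecture for Hecke orbits, on every Newton stratum of a Shimura variety of Hodge type at an odd prime of good reduction. If a subvariety of a Newton stratum has smaller dimension than the central leaves, then its full isogeny orbit is nowhere dense, for the $t$-adic topology, among the integral points of the stratum and of each leaf. The bound on the dimension is sharp, and the result is uniform over all hypersurfaces of bounded degree defined over $\overline{\mathbb{F}}_p(\!(t)\!)$. The proof shows that the orbit of a point of an Igusa variety under a unipotent quasi-isogeny is controlled by one point of an auxiliary deformation space, and then applies Abhyankar's inequality.
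\end{abstract}

\maketitle

\section{Introduction}
Let $k=\overline{\mathbb{F}}_p$ and $\K=k(\!(t)\!)$. Let $C$ be the completion of an algebraic closure of $\K$, with valuation $v$, ring of integers $\OC$ and maximal ideal $\m$. The deformations to $\OC$ of a pair of ordinary elliptic curves over $k$ have Serre--Tate coordinates $(q_1,q_2)\in(1+\m)^2$, and isogenies act by $(q_1,q_2)\mapsto(q_1^{a},q_2^{b})$ with $a,b\in\Q_p^\times$. Take a curve $V$ in the ordinary locus of the square of a modular curve. Its Hecke translates are Zariski dense. Do they also come arbitrarily close to every point of some small ball in $(1+\m)^2$? The group $(\Q_p^\times)^2$ is not compact, and the translates have unbounded degree.

On a general Shimura variety the ordinary locus is replaced by a central leaf, and isogenies act on the Igusa variety that covers it. The Zariski closures of orbits are now well understood. Van Hoften--Xiao \cite{vHX} and Kret--Shin \cite{KretShin} found the connected components of Igusa varieties, and D'Addezio--van Hoften \cite{DvH} proved the Hecke orbit conjecture of Chai and Oort under a mild hypothesis on $p$. In a non-archimedean topology orbits are expected to be small instead. A folklore conjecture, recorded by Fu \cite[Conjecture 1.3]{Fu1}, says that the Hecke orbit of a proper subvariety of a Shimura variety is nowhere dense in the set of $\mathbb{C}_p$-points. This paper answers the corresponding question for Newton strata in characteristic $p$.

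\subsection{Main results}
We consider a Shimura variety of Hodge type for a group $G$, with hyperspecial level at a prime $p>2$ and sufficiently small level $K^p$ away from $p$. Write $\Sh$ for the special fibre over $k$ of its integral model \cite{Kisin}. Fix a non-basic Newton stratum $\Shb$, and let $d=\langle2\rho,\nu_b\rangle$ be the common dimension of its central leaves. For a subvariety $V$ of $\Shb\otimes_kC$, let
\[
\Iso(V)\subset\Shb(\OC)
\]
be the set of points whose generic fibre is isogenous to a point of $V(C)$. Isogenies respect the $G$-structure and can have any degree, see Definition \ref{Def:Isogenous}.

\begin{mainThm}\label{Thm:Dense}
If $\dim V<d$, then $\Iso(V)$ is nowhere dense in $\Shb(\OC)$ for the $t$-adic topology. For every central leaf $\leaf'\subset\Shb$, the set $\Iso(V)\cap\leaf'(\OC)$ is nowhere dense in $\leaf'(\OC)$.
\end{mainThm}

The bound cannot be improved: if $V$ is a central leaf, then $\Iso(V)=\Shb(\OC)$. The theorem concerns the \emph{closure} of $\Iso(V)$. That $\Iso(V)$ itself has empty interior is a simple consequence of Baire's theorem.

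Maulik--Poonen \cite{MP} proved that the locus where the Picard number jumps is $p$-adically nowhere dense in families with good reduction, and Christensen \cite{Christensen} obtained a version in characteristic $p$. These loci are cut out by linear conditions on periods, which is not true of the translates of a general $V$. For arbitrary subvarieties in mixed characteristic, Fu \cite{Fu2} treats Shimura varieties uniformised by Drinfeld spaces. There the $p$-adic group acts properly, so that only a compact set of translates is relevant to a given ball. She also shows in \cite{Fu3} that an analytic or perfectoid curve can have a somewhere dense orbit under a $p$-adic group, so dimension alone does not decide the question. The action of the $p$-adic group on an Igusa variety is not proper, because the Newton cocharacter contracts residue discs.

Theorem \ref{Thm:Dense} implies that one can keep a curve out of the isogeny orbit of $V$ by imposing a condition of finite order at a single point, which may be chosen freely.

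\begin{Cor}\label{Cor:Jets}
Suppose that $V$ is defined over $k$ and that $\dim V<d$. For every $y\in\Shb(k)$ there is a jet $\Spec k[s]/(s^n)\to\Shb$ at $y$ which lifts to $k[\![s]\!]$, and none of whose lifts has geometric generic fibre isogenous to a point of $V$.
\end{Cor}

\begin{Cor}\label{Cor:Jac}
Let $\Sh$ be the Siegel modular variety of genus $g\ge2$, and let $\Shb$ be a Newton stratum of $p$-rank $f$ with $d>2g-3+f$. The points of $\Shb(\OC)$ that admit an isogeny to a Jacobian over $C$, compatible with the polarisations up to a scalar, form a nowhere dense set. This applies to the ordinary locus for all $g\ge4$.
\end{Cor}

\begin{Rem}
Shankar--Tsimerman \cite{ST} constructed abelian varieties over global function fields that are not isogenous to Jacobians. They prescribe Serre--Tate directions at ordinary hypersymmetric points and combine this with a global irreducibility condition. Corollaries \ref{Cor:Jets} and \ref{Cor:Jac} require neither ordinariness nor hypersymmetry, and they involve no global condition.
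\end{Rem}

We deduce Theorem \ref{Thm:Dense} from a statement that handles infinitely many subvarieties at once. Let $\leaf\subset\Shb$ be a central leaf whose $p$-divisible group is completely slope divisible, and let $\leaf^\circ\subset\leaf$ be an irreducible affine open subscheme.

\begin{mainThm}\label{Thm:Uniform}
Let $\mathcal{L}$ be a finite-dimensional $\K$-subspace of $\mathcal{O}(\leaf^\circ)\otimes_kC$. There is a dense open subset $\Omega\subset\leaf(\OC)$ with the following property: if $y\in\leaf^\circ(\OC)$ is isogenous to a point of $\Omega$, then $f(y)\neq0$ for every nonzero $f\in\mathcal{L}$.
\end{mainThm}

Thus the isogeny orbits of \emph{all} hypersurfaces of a given degree over $\K$, taken together, are still nowhere dense.

\begin{Rem}
We do not prove the conjecture of \cite{Fu1} over $\mathbb{C}_p$. Our theorems also say nothing about $C$-points of $\Shb$ that have bad reduction or specialise into a smaller Newton stratum. See Section \ref{Sec:Remaining}.
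\end{Rem}

\subsection{Strategy}
\subsubsection{Setup}
The group $\He=J_b(\Q_p)\times G(\mathbb{A}_f^p)$ acts on the Igusa variety $\Ig\to\leaf$. Each residue disc of $\Ig$ is an open polydisc $\m^d$. It is also a principal homogeneous space for a nilpotent group $U(\OC)$ of quasi-isogenies, which is normalised by $\He$. Inside a given ball we must find a smaller ball on which none of the functions $F=f\circ h$, with $0\neq f\in\mathcal{L}$ and $h\in\He$, has a zero. There is no bound for the Weierstrass degrees of these functions.

\subsubsection{Outline of the proof}
Let $z$ be a zero of $F$, and let $\psi(r)$ be the minimum of $v(F)$ on the ball of radius $|t|^r$ around $z$. We show in two ways how the increments of $\psi$ must behave, and find that the answers are incompatible for suitable $z$.

On the one hand, $\psi$ can be estimated by evaluating $F$ at the points $\gamma^{p^i}z$, for a general $\gamma\in U(\OC)$. Since $h$ normalises $U$, these are values of $f$ along the orbit of a cyclic subgroup of $U(\OC)$, and $h$ has disappeared from the problem. In Section \ref{Sec:Poly} we encode such an orbit in one deformation of a fixed auxiliary $p$-divisible group. In Section \ref{Sec:Val} we deduce from Abhyankar's inequality that the increments of $v(f)$ along an orbit have a bounded number of orders of magnitude.

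On the other hand, we show in Section \ref{Sec:Ram} that the slope of $\psi$ drops by a large factor whenever $z$ acquires a large amount of tame ramification in each coordinate. We can arrange for this to happen at as many radii as we like, and the condition on $z$ is open. Such a $z$ cannot be a zero of any $F$. Section \ref{Sec:Main} assembles the proofs.

The construction in Section \ref{Sec:Poly} is modelled on polynomial sequences in nilpotent groups \cite{Leibman}. The use of $p^i$-th powers to separate orders of magnitude recalls Chai's rigidity theorem \cite{Chai}. The conclusion that the zeros of $F$ are arithmetically constrained, whatever its degree, is in the spirit of Poonen's work on sparse polynomials \cite{Poonen}.

\section{Shimura varieties and Igusa varieties}\label{Sec:Igusa}
This section lists the results on Igusa varieties that we take from the literature.

\subsection{The product formula}\label{Sec:Product}
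Choose a Hodge embedding and let $A\to\Sh$ be the resulting abelian scheme. The map from $\Sh$ to the Siegel modular variety is surjective on completed local rings \cite{Kisin}. There is a point $x\in\Shb(k)$ for which $\X=A_x[p^\infty]$ is completely slope divisible, see \cite[Sections 2.5 and 3.3]{vHX}. Thus
\[
\X=\X_0\times\dots\times\X_e,
\]
where the $\X_i$ are isoclinic of strictly increasing slopes, and $\mu_{p^\infty}$ has slope $1$. The central leaf $\leaf$ through $x$ is smooth of pure dimension $d$ by \cite[Corollary 5.3.1]{Kim}.

Let $\Ig$ be the perfect Igusa variety of \cite[Section 5.1]{HK}, with infinite level away from $p$. It carries an isomorphism $A[p^\infty]\simeq\X_{\Ig}$ preserving the crystalline tensors, and an action of $\He=J_b(\Q_p)\times G(\mathbb{A}_f^p)$, which we write on the left. The map $\Ig\to\leaf^{\perf}$ is a pro-\'etale torsor for a compact open subgroup $\He_0=H\times K^p$ of $\He$.

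Let $X(b)$ be the affine Deligne--Lusztig variety attached to $x$. By \cite[Theorem 5.2.6, Corollary 5.2.7]{HK} there is a pro-\'etale $J_b(\Q_p)\times K^p$-torsor
\[
\pi:\Ig\times X(b)\to\Shb^{\perf}.
\]
For $\xi\in X(b)(k)$, the restriction of $\pi$ to $\Ig\times\{\xi\}$ is a profinite \'etale torsor over the perfection of a central leaf. Every leaf arises in this way, and the base point of $X(b)$ gives $\Ig\to\leaf^{\perf}$; see \cite[Section 2.3]{vHX}. The irreducible components of $X(b)$ are quasi-compact and fall into finitely many $J_b(\Q_p)$-orbits \cite{ZZ}.

\begin{Def}\label{Def:Isogenous}
Two points $\pi(z,\xi)$ and $\pi(z',\xi')$ of $\Shb(C)$ are \emph{isogenous} if $z'\in\He z$.
\end{Def}

This does not depend on the choice of preimages. In the Siegel case it means that there is an isogeny of abelian varieties respecting the polarisations up to a scalar.

\subsection{Residue discs}\label{Sec:Discs}
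For a $p$-divisible group $\Y$ over $k$, let $\Df(\Y)$ be its deformation space in characteristic $p$. It is the formal spectrum of a power series ring over $k$ in finitely many variables. It is also the completion at the base point of the special fibre of the Rapoport--Zink space of $\Y$ \cite[Theorem 2.16]{RZ}. So for any $k$-algebra $R$, its $R$-points are the isomorphism classes of pairs $(Y,\varrho)$, where $\varrho:Y\dashrightarrow\Y_R$ is a quasi-isogeny that is an isomorphism modulo a nilpotent ideal.

A self-quasi-isogeny $\gamma$ of $\X_R$ has components $\gamma_{ji}\in\operatorname{Hom}(\X_{i,R},\X_{j,R})\otimes\Q$. Call it \emph{unitriangular} if $\gamma_{ii}=1$ and $\gamma_{ji}=0$ for $j<i$. Suppose that $R_{\mathrm{red}}=k$. Then a unitriangular $\gamma$ is the identity over $k$. Being a homomorphism is a finitely presented condition on each $\gamma_{ji}$, so $\gamma$ is an isomorphism modulo a nilpotent ideal. We obtain a point
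\[
[\gamma]=(\X_R,\gamma)\in\Df(\X)(R).
\]
We have $[\gamma]=[\beta]$ exactly when $\beta^{-1}\gamma$ is an automorphism of $\X_R$.

Let $U$ be the formal group over $k$ of unitriangular quasi-isogenies that preserve the crystalline tensors. It is the special fibre of the group $\operatorname{Qisg}_G^\circ(\X)$ of \cite[Section 3.2]{Kim}, introduced in the PEL case in \cite[Section 4.2]{CS}. We write $U(\OC)=\varprojlim U(\OC/t^n)$.

A point $z_0\in\Ig(k)$ above $y_0\in\leaf(k)$ identifies the formal completion of $\leaf$ at $y_0$ with a closed formal subscheme $\Spf k[\![u_1,\dots,u_d]\!]$ of $\Df(\X)$. By \cite[Theorem 5.1.3]{Kim}, the map $\beta\mapsto[\beta]$ identifies $U$ with the completed perfection of this formal subscheme:
\begin{equation}\label{Eq:Kim}
U\xrightarrow{\ \sim\ }\Spf k[\![u_1^{1/p^\infty},\dots,u_d^{1/p^\infty}]\!].
\end{equation}
Let $D(z_0)\subset\Ig(\OC)$ be the set of points reducing to $z_0$. It maps bijectively to the residue disc of $y_0$, and the $u_j$ identify it with $\m^d$. Write $\beta z_0\in D(z_0)$ for the point that corresponds to $\beta\in U(\OC)$ under \eqref{Eq:Kim}. The rule $\gamma(\beta z_0)=(\gamma\beta)z_0$ defines an action of $U(\OC)$ on $\Ig(\OC)$, which is simply transitive on each residue disc. The group $\He$ acts on $U$ by conjugation through $J_b(\Q_p)$, and
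\begin{equation}\label{Eq:Normalise}
h(\gamma z)=(h\gamma h^{-1})(hz).
\end{equation}
Indeed, residue discs inject into the Siegel Igusa variety. The latter classifies abelian schemes up to isogeny together with a quasi-isogeny $A[p^\infty]\dashrightarrow\X$ \cite[Lemma 4.3.4]{CS}, and both $U$ and $J_b(\Q_p)$ act on it by composition.

Finally, the local ring of $\Ig$ at $z_0$ is a filtered colimit of perfections of \'etale local extensions of $\mathcal{O}_{\leaf,y_0}$. It therefore embeds in the \emph{uncompleted} perfection:
\begin{equation}\label{Eq:Local}
\mathcal{O}_{\Ig,z_0}\hookrightarrow k[\![u]\!]^{\perf}=\bigcup_nk[\![u_1^{1/p^n},\dots,u_d^{1/p^n}]\!].
\end{equation}

\section{Polynomial sequences}\label{Sec:Poly}

\subsection{An auxiliary deformation space}
In the ordinary case the points $[\gamma^a\beta]$, for $a\in\Z$, form a geometric progression in the Serre--Tate torus. They are all given by power series in two of them. In general the formal completion of a leaf has no natural group law, and the group law of $U$ can involve $p$-power roots of unbounded order. The next proposition shows that the sequence is nevertheless described by a Noetherian ring.

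\begin{Prop}\label{Prop:Poly}
There are an integer $m$ and morphisms
\[
\varepsilon_a:\Spf k[\![w_1,\dots,w_m]\!]\to\Df(\X)\qquad(a\in\Z)
\]
such that for all $\beta,\gamma\in U(\OC)$ there is a point $w\in\m^m$ with $\varepsilon_a(w)=[\gamma^a\beta]$ for every $a\in\Z$.
\end{Prop}

\begin{proof}
Let $P_i$ be the free abelian group of integer-valued polynomials in $T$ of degree at most $i$, and put
\[
\Y=\prod_{i=0}^e\X_i\otimes_{\Z}P_i,\qquad\Df(\Y)=\Spf k[\![w_1,\dots,w_m]\!].
\]
Evaluation at $T=a$ is a homomorphism $\operatorname{ev}_a:\Y\to\X$. The constant polynomials give a section of it.

\textbf{Step 1: The morphisms $\varepsilon_a$.} Let $Z_a\subset\Df(\Y)\times\Df(\X)$ be the locus where $\operatorname{ev}_a$ lifts to a homomorphism. It is a closed formal subscheme, by \cite[Proposition 2.9]{RZ} applied to the unipotent automorphism of $\Y\times\X$ defined by $\operatorname{ev}_a$.

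The projection $Z_a\to\Df(\Y)$ is injective on tangent spaces. To see this, take a first order deformation $X$ of $\X$ and a lift of $\operatorname{ev}_a$ to a map from the trivial deformation of $\Y$ to $X$. Composing with the section gives a map from the trivial deformation of $\X$ to $X$ that lifts the identity, so $X$ is trivial. It follows that $Z_a\to\Df(\Y)$ is a closed immersion. Since $\Df(\X)$ is formally smooth, the other projection $Z_a\to\Df(\X)$ extends to a morphism $\varepsilon_a:\Df(\Y)\to\Df(\X)$.

\textbf{Step 2: The point $w$.} We work over $R=\OC/t^n$, compatibly in $n$. For all $a\in\Z$ we have
\[
\gamma^a\beta=\sum_{l=0}^e\binom al\phi_l,\qquad\phi_l=(\gamma-1)^l\beta.
\]
The component $(\phi_l)_{ji}$ vanishes unless $j\ge i+l$, and in that case multiplication by $\binom Tl$ maps $P_i$ into $P_j$. The components
\[
\Gamma_{ji}=\sum_{0\le l\le j-i}(\phi_l)_{ji}\otimes\binom Tl
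\]
therefore define a unitriangular quasi-isogeny $\Gamma$ of $\Y_R$, which satisfies
\[
\operatorname{ev}_a\circ\,\Gamma=\gamma^a\beta\circ\operatorname{ev}_a.
\]
The quasi-homomorphism $(\Y_R,\Gamma)\dashrightarrow(\X_R,\gamma^a\beta)$ that lifts $\operatorname{ev}_a$ is thus $(\gamma^a\beta)^{-1}\circ\operatorname{ev}_a\circ\,\Gamma=\operatorname{ev}_a$. This is a homomorphism. Hence $([\Gamma],[\gamma^a\beta])$ lies in $Z_a$ for every $a$, and we can take $w=[\Gamma]$.
\end{proof}

\subsection{Contracting a ball}
Fix $z_0\in\Ig(k)$ and identify $D(z_0)=U(\OC)=\m^d$. For $z\in\m^d$ put $v(z)=\min_jv(z_j)$. For an integer $r\ge1$ let $B(z,r)=\{z':v(z'-z)\ge r\}$, where the difference is taken in coordinates.

For $a\in\Q$ set $\gamma^a=\sum_l\binom al(\gamma-1)^l$. The condition that $\gamma^a$ preserves the tensors is polynomial in $a$ and holds for all integers. So $\gamma\mapsto\gamma^a$ is a morphism $U\to U$, and we can define
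\[
\mu_a:U\times U\to U,\qquad\mu_a(z,z')=(z'z^{-1})^az.
\]
We have $\mu_a(z,z)=z$. For $a\ne0$ the maps $\mu_a(z,-)$ and $\mu_{1/a}(z,-)$ are inverse to each other.

Call a function on a ball, or on a product of balls, \emph{approximable} if it is a uniform limit of $p$-power roots of polynomials over $\OC$. Such functions are uniformly continuous and stable under composition. Elements of $k[\![u^{1/p^\infty}]\!]$ are approximable on every ball, and the coordinates of $\mu_a$ are approximable on every product of two balls.

\begin{Lem}\label{Lem:Contract}
Let $B=B(x_0,r_0)$.
\begin{enumerate}
\item For every integer $r\ge r_0$ there are integers $a\ge1$ and $s\ge r$ such that
\[
B(z,s)\subset\mu_a(z,B)\subset B(z,r)\qquad\text{for all }z\in B.
\]
\item Given finitely many nonzero approximable functions on $B$, there is a point of $B$ at which the valuation of each of them is minimal.
\end{enumerate}
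\end{Lem}

\begin{proof}
(1) Consider the tautological pair $(z,z')$ over $R=k[u^{1/p^\infty},u'^{1/p^\infty}]/(u,u')^N$. For $l\ge1$ the integer $\binom{p^n}l$ tends to zero $p$-adically as $n\to\infty$. So if $a$ is a large power of $p$, then $z^{-1}\mu_a(z,z')=(z^{-1}z')^a$ is an automorphism of $\X_R$, and $[\mu_a(z,z')]=[z]$. In other words, $u_j\circ\mu_a\equiv u_j$ modulo $(u,u')^N$. The coordinates of points of $B$ have valuation at least $c=\min(v(x_0),r_0)>0$, so the second inclusion holds once $Nc\ge r$.

By the uniform continuity of $\mu_{1/a}$ on $B\times B$, there is $s\ge r$ such that $\mu_{1/a}(z,B(z,s))\subset B(z,r_0)=B$ for all $z\in B$. This is the first inclusion.

(2) We approximate each function with an error smaller than its supremum norm, and raise it to a power of $p$. This reduces us to polynomials. After rescaling $B$ to the closed unit polydisc, a polynomial attains its supremum norm at all points whose reduction avoids some hypersurface in $k^d$.
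\end{proof}

\section{Valuations along orbits}\label{Sec:Val}

\subsection{A Noetherian ring}
The translates of a residue disc under $\He$ are spread over the whole Igusa variety, so we need power series whose coefficients are functions on $\Ig$. The following ring is a Weierstrass system in the spirit of Denef--Lipshitz \cite{DL}.

\begin{Lem}\label{Lem:Noeth}
Let $\Lambda$ be a $k$-algebra that is an integral domain. Then
\[
\mathcal{A}_N=\bigcup_{0\ne\lambda\in\Lambda}\Lambda[1/\lambda][\![X_1,\dots,X_N]\!]
\]
is a Noetherian local domain of dimension at most $N$. Its maximal ideal consists of the series with constant term zero.
\end{Lem}

\begin{proof}
It is a domain, and a series with nonzero constant term is a unit. We use induction on $N$, starting from the field $\mathcal{A}_0$. Let $0\ne F\in\mathcal{A}_N$. Since $k$ is infinite, we can make a $k$-linear change of variables such that $F(0,\dots,0,X_N)\neq0$. Once its lowest nonzero coefficient is inverted, this series is a unit times $X_N^l$ for some $l$. Weierstrass division by such an $F$ is valid over any coefficient ring. It shows that $\mathcal{A}_N/(F)$ is a finite $\mathcal{A}_{N-1}$-module. Hence $\mathcal{A}_N/(F)$ is Noetherian of dimension at most $N-1$ for every $F\ne0$, which gives the lemma.
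\end{proof}

We will use Abhyankar's inequality \cite[Theorem 1]{Abhyankar} in the following form. \emph{Let $R$ be a Noetherian local domain. A valuation of its fraction field that is non-negative on $R$ and positive on the maximal ideal has a value group of rational rank at most $\dim R$.}

\subsection{The rank bound}

\begin{Prop}\label{Prop:Rank}
Let $g_1,\dots,g_q\in\mathcal{O}(\leaf^\circ)$ and put $M=m+q+1$, with $m$ as in Proposition \ref{Prop:Poly}. Fix integers $a_0,\dots,a_M$. For each $n\ge1$ let $y_n\in\Ig(\OC)$ lie above $\leaf^\circ(\OC)$, let $\gamma_n\in U(\OC)$, and let $f_n=\sum_jc_{j,n}g_j$ with $c_{j,n}\in\m$. Assume that the numbers
\[
v_{i,n}=v\bigl(f_n(\gamma_n^{a_i}y_n)\bigr)
\]
are finite. Then there are integers $\kappa_1,\dots,\kappa_M$, not all zero, such that
\[
\sum_{i=1}^M\kappa_i(v_{i,n}-v_{i-1,n})=0\qquad\text{for infinitely many }n.
\]
\end{Prop}

\begin{proof}
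Choose a non-principal ultrafilter on the positive integers. ``Almost all'' refers to this ultrafilter. Let $\bar y_n\in\Ig(k)$ be the reduction of $y_n$.

\textbf{Step 1: The coefficient ring.} The functions on $\leaf^\circ$ that vanish at almost all $\bar y_n$ form a prime ideal $\mathfrak p$. It is finitely generated, so almost all $\bar y_n$ lie above its zero locus. The preimage of $\leaf^\circ$ in $\Ig$ is the spectrum of an integral extension of $\mathcal{O}(\leaf^\circ)$. Let $\Lambda$ be the quotient of this extension by a prime above $\mathfrak p$.

Every $k$-point of $\Spec\mathcal{O}(\leaf^\circ)/\mathfrak p$ lifts to $\Spec\Lambda$, and $\He_0$ acts transitively on the fibres of $\Ig(k)\to\leaf(k)$. By \eqref{Eq:Normalise}, replacing $(y_n,\gamma_n)$ by $(hy_n,h\gamma_nh^{-1})$ with $h\in\He_0$ does not change the $v_{i,n}$. We may therefore assume that $\bar y_n\in(\Spec\Lambda)(k)$ for almost all $n$. A nonzero $\lambda\in\Lambda$ divides a nonzero element of $\mathcal{O}(\leaf^\circ)/\mathfrak p$, and hence
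\begin{equation}\label{Eq:Generic}
\lambda(\bar y_n)\ne0\quad\text{for almost all }n.
\end{equation}
In particular we are free to invert a nonzero element of $\Lambda$.

\textbf{Step 2: Expanding the functions.} Write $\Df(\X)=\Spf k[\![\tau]\!]$, where $\tau$ is a finite set of variables. Since $\leaf^\circ$ is smooth, we may assume that the completion of $\leaf^\circ\times\Spec\Lambda$ along the tautological section is $\Spf\Lambda[\![u_1,\dots,u_d]\!]$. Over this completion $A[p^\infty]$ is a deformation of $\X_\Lambda$. It is classified by a continuous homomorphism of $\Lambda$-algebras
\[
\theta:\Lambda[\![\tau]\!]\to\Lambda[\![u]\!],\qquad\theta(\tau)\subset(u).
\]
At a $k$-point of $\Spec\Lambda$, the map $\theta$ specialises to the closed immersion of Section \ref{Sec:Discs}. So some $d\times d$ minor of the linear part of $\theta$ is nonzero. After we invert this minor, $\theta$ is surjective. Choose $\tilde g_j\in\Lambda[\![\tau]\!]$ mapping to the expansion of $g_j$, and put
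\[
\Phi_a=\sum_{j=1}^qT_j\cdot\varepsilon_a^*(\tilde g_j)\in\Lambda[\![T_1,\dots,T_q,w_1,\dots,w_m]\!]\subset\mathcal{A}_{q+m}.
\]
Write $y_n=\beta_n\bar y_n$, and let $w^{(n)}\in\m^m$ be the point that Proposition \ref{Prop:Poly} attaches to $(\beta_n,\gamma_n)$. For $\Phi\in\mathcal{A}_{q+m}$, define $\Phi(n)\in\OC$ by evaluating the coefficients at $\bar y_n$ and substituting $T_j=c_{j,n}$ and $w=w^{(n)}$. By \eqref{Eq:Generic} this makes sense for almost all $n$. By construction,
\[
\Phi_a(n)=f_n(\gamma_n^ay_n).
\]

\textbf{Step 3: Abhyankar's inequality.} The map $\Phi\mapsto(v(\Phi(n)))_n$ takes values in the ultrapower of $\mathbb{R}\cup\{\infty\}$. The elements with value $\infty$ form a prime ideal $\mathfrak q$, and we get a valuation on $\mathcal{A}_{q+m}/\mathfrak q$. It is non-negative, and it is positive on the maximal ideal. By Lemma \ref{Lem:Noeth} its value group has rational rank at most $q+m<M$. The $M$ elements $(v_{i,n}-v_{i-1,n})_n$ of this group thus satisfy a non-trivial relation over $\Z$. Such a relation holds for almost all $n$.
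\end{proof}

\section{Ramified points}\label{Sec:Ram}

\subsection{Growth of power series}\label{Sec:Growth}
Normalise $v(t)=1$, so that $v(C^\times)=\Q$. Fix a finite-dimensional $\K$-subspace $W\subset C$. Let $\mathcal{F}_W$ be the set of nonzero functions on $\m^d$ that can be written as finite sums
\[
F=\sum_ic_iF_i,\qquad c_i\in W\cap\OC,\quad F_i\in k[\![u_1,\dots,u_d]\!]^{\perf}.
\]
For $F\in\mathcal{F}_W$, $z\in\m^d$ and an integer $r\ge1$, let $\psi_{F,z}(r)$ be the minimum of $v(F)$ on $B(z,r)$. For large $n$ the function $F^{p^n}$ is a power series. If $F^{p^n}(z+u)=\sum_\alpha b_\alpha u^\alpha$, then
\begin{equation}\label{Eq:Psi}
p^n\psi_{F,z}(r)=\min_\alpha\bigl(v(b_\alpha)+|\alpha|r\bigr).
\end{equation}
Thus $\psi_{F,z}$ is finite and non-decreasing, and it is strictly increasing if $F(z)=0$. We call a point of $\m^d$ \emph{algebraic} if its coordinates are algebraic over $\K$.

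\begin{Lem}\label{Lem:Drop}
Let $x\in\m^d$ be algebraic, and let $r\ge2$ and $E\ge1$ be integers. There is an algebraic point $x'\in B(x,r)$ such that
\[
\psi_{F,z}(R)-\psi_{F,z}(r+1)\le\frac RE\bigl(\psi_{F,z}(r+1)-\psi_{F,z}(r-1)\bigr)
\]
for all $F\in\mathcal{F}_W$, all $z\in B(x',r+1)$ and all integers $R\ge r+1$.
\end{Lem}

\begin{proof}
Let $L$ be the perfect closure of $\K(x)$ in $C$, and let $W'$ be the $L$-span of $W$. Elements whose valuations are distinct modulo $v(L^\times)$ are linearly independent over $L$. So $v(W'\smallsetminus0)$ meets finitely many cosets of $v(L^\times)$ in $\Q$, and it is contained in $\frac1N\Z[1/p]$ for some integer $N\ge1$. Choose distinct primes $\ell_1,\dots,\ell_d\ge E$ that do not divide $pN$, and put
\[
\sigma_j=r+1/\ell_j,\qquad\delta_j=t^{\sigma_j},\qquad x'=x+\delta.
\]

Let $F=\sum c_iF_i\in\mathcal{F}_W$, and choose $n$ such that all $F_i^{p^n}$ lie in $k[\![u]\!]$. The Taylor coefficients of $F_i^{p^n}$ at $x$ lie in the complete field $\K(x)$. Those of $F^{p^n}$ are therefore $p^n$-th powers of elements of $W'$, and the nonzero ones have valuation in $\frac1N\Z[1/p]$.

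Let $\varphi$ be the smallest valuation of a coefficient of $F^{p^n}(x_1+\delta_1T_1,\dots,x_d+\delta_dT_d)$. Divide this series by an element of valuation $\varphi$, and let $P\in k[T_1,\dots,T_d]$ be the reduction. If $T^\alpha$ and $T^{\alpha'}$ both occur in $P$, then
\[
\sum_j\frac{\alpha_j-\alpha_j'}{\ell_j}\in\tfrac1N\Z[1/p],
\]
which forces $\alpha_j\equiv\alpha_j'\pmod{\ell_j}$ for every $j$. So $P$ is a monomial times $Q(T_1^{\ell_1},\dots,T_d^{\ell_d})$ for some polynomial $Q$. The map $T\mapsto(T_j^{\ell_j})_j$ is \'etale at $\mathbf{1}=(1,\dots,1)$, and hence
\[
\operatorname{mult}_{\mathbf 1}P=\operatorname{mult}_{\mathbf 1}Q\le\deg Q\le\frac{\deg P}E.
\]

Now let $z\in B(x',r+1)$ and write $F^{p^n}(z+u)=\sum b_\alpha u^\alpha$. Since $\sigma_j<r+1$, the series $F^{p^n}(z+\delta T)$ has the same minimal valuation $\varphi$, and its normalised reduction is $P(\mathbf 1+T)$. Take a monomial of highest degree and a monomial of lowest degree in $P(\mathbf 1+T)$. Their exponents $\alpha$ and $\alpha'$ satisfy
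\[
v(b_\alpha)+\alpha\cdot\sigma=v(b_{\alpha'})+\alpha'\cdot\sigma=\varphi,\qquad|\alpha'|\le|\alpha|/E.
\]
Put $\psi=p^n\psi_{F,z}$. From \eqref{Eq:Psi} and $r<\sigma_j<r+1$ we get
\[
\varphi\le\psi(r+1),\qquad\psi(r-1)\le\varphi-|\alpha|,\qquad\psi(R)\le\varphi+R|\alpha'|.
\]
Therefore $\psi(R)-\psi(r+1)\le R|\alpha|/E$ and $|\alpha|\le\psi(r+1)-\psi(r-1)$.
\end{proof}

\section{Main theorems}\label{Sec:Main}

\subsection{The uniform theorem}
\begin{proof}[Proof of Theorem \ref{Thm:Uniform}]
Let $\Sigma\subset\leaf(\OC)$ be the set of points that are isogenous to a zero in $\leaf^\circ(\OC)$ of a nonzero element of $\mathcal{L}$. We have to show that $\Sigma$ is nowhere dense. Suppose that it is dense in a ball $B=B(x_0,r_0)$ in some residue disc, which we identify with $D(z_0)=\m^d$ for a point $z_0\in\Ig(k)$. We may take $x_0$ algebraic.

Choose $k$-linearly independent functions $g_1,\dots,g_q\in\mathcal{O}(\leaf^\circ)$ and a finite-dimensional $\K$-subspace $W\subset C$ such that $\mathcal{L}\subset\sum_jWg_j$. Let $M=m+q+1$.

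\textbf{Step 1: Radii and exponents.} Put $a_0=1$ and $s_0=r_0$. For $i=1,\dots,M$ in turn, put $r_i=s_{i-1}+1$, and use Lemma \ref{Lem:Contract}(1) to choose $a_i\ge1$ and $s_i\ge r_i+1$ such that
\begin{equation}\label{Eq:Sandwich}
B(z,s_i)\subset\mu_{a_i}(z,B)\subset B(z,r_i+1)\qquad\text{for all }z\in B.
\end{equation}
Note that $\mu_{a_0}(z,B)=B(z,s_0)$. Let $R=s_M$. None of these numbers depends on the integer $n$ below.

\textbf{Step 2: Ramified zeros.} Let $n\ge1$. Starting from $x_0$, define $x_i$ for $i=1,\dots,M$ by applying Lemma \ref{Lem:Drop} to $x_{i-1}$, with $r=r_i$ and $E=n$. The balls $B(x_i,r_i+1)$ form a decreasing sequence inside $B$. By assumption the last one contains a point $z_n\in\Sigma$. So there are $h_n\in\He$ and $0\ne f_n\in\mathcal{L}$ such that $h_nz_0$ lies above $\leaf^\circ$ and $f_n(h_nz_n)=0$. After multiplying by a power of $t$, we have $f_n=\sum_jc_{j,n}g_j$ with $c_{j,n}\in W\cap\m$.

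Let $F_n$ be the function $f_n\circ h_n$ on $D(z_0)$. Since $\leaf^\circ$ is integral, the composite
\[
\mathcal{O}(\leaf^\circ)\to\mathcal{O}_{\Ig,h_nz_0}\xrightarrow{\ h_n^*\ }\mathcal{O}_{\Ig,z_0}\to k[\![u]\!]^{\perf}
\]
is injective, see \eqref{Eq:Local}. The series $g_j\circ h_n$ are thus linearly independent over $k$, and hence over $C$. It follows that $F_n\in\mathcal{F}_W$. The function $\psi_n=\psi_{F_n,z_n}$ is strictly increasing, because $F_n(z_n)=0$. By Lemma \ref{Lem:Drop},
\begin{equation}\label{Eq:Drop}
\psi_n(R)-\psi_n(r_i+1)\le\frac Rn\bigl(\psi_n(r_i+1)-\psi_n(r_i-1)\bigr)\qquad(1\le i\le M).
\end{equation}

\textbf{Step 3: Evaluating along an orbit.} The functions $F_n(\mu_{a_i}(z_n,-))$ on $B$ are approximable, and they are nonzero by \eqref{Eq:Sandwich}. By Lemma \ref{Lem:Contract}(2) there is a point $z_n'\in B$ at which they all have minimal valuation. Call these valuations $v_{0,n},\dots,v_{M,n}$. Then $v_{0,n}=\psi_n(s_0)$, and \eqref{Eq:Sandwich} gives
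\[
\psi_n(r_i+1)\le v_{i,n}\le\psi_n(s_i)\qquad(1\le i\le M).
\]
Put $\Delta_{i,n}=v_{i,n}-v_{i-1,n}$. Since $s_{i-1}=r_i-1$, we have
\[
\Delta_{i,n}\ge\psi_n(r_i+1)-\psi_n(r_i-1)>0.
\]
For $i<M$ we also have $\Delta_{i+1,n}\le\psi_n(R)-\psi_n(r_i+1)$. With \eqref{Eq:Drop} this yields
\begin{equation}\label{Eq:Scales}
0<\Delta_{i+1,n}\le\frac Rn\,\Delta_{i,n}\qquad(1\le i<M).
\end{equation}

\textbf{Step 4: The contradiction.} Let $y_n=h_nz_n$ and $\gamma_n=h_n(z_n'z_n^{-1})h_n^{-1}$. By \eqref{Eq:Normalise} we have $h_n\mu_a(z_n,z_n')=\gamma_n^ay_n$, so that $v_{i,n}=v(f_n(\gamma_n^{a_i}y_n))$. Proposition \ref{Prop:Rank} provides integers $\kappa_i$, not all zero and independent of $n$, with $\sum_i\kappa_i\Delta_{i,n}=0$ for infinitely many $n$. But for large $n$ the first nonzero term of this sum is larger in absolute value than the sum of the others, by \eqref{Eq:Scales}.
\end{proof}

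\subsection{Newton strata}
\begin{Lem}\label{Lem:Descent}
Let $\varpi:T\to S$ be a quasi-finite morphism between perfections of separated $k$-schemes of finite type, and assume that it is surjective on $\OC$-points. If the preimage of $\Sigma\subset S(\OC)$ is nowhere dense in $T(\OC)$, then $\Sigma$ is nowhere dense.
\end{Lem}

\begin{proof}
Since the schemes are perfect, $\varpi$ is finite \'etale over a dense open $S^\circ\subset S$. As $C$ is algebraically closed, $S^\circ(C)$ is dense in $S(C)$. The $\OC$-points of $S$ and $T$ are open in the $C$-points. Suppose that $\Sigma$ is dense in a non-empty open subset of $S(\OC)$. Pick a point of this open set whose generic fibre lies in $S^\circ$, and lift it to $T(\OC)$. The map $\varpi$ is a local homeomorphism at the lift, so $\varpi^{-1}(\Sigma)$ is dense near it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Dense}]
Let $Z\subset X(b)$ be the union of representatives for the $J_b(\Q_p)$-orbits of irreducible components. It is a bounded subscheme of the affine Grassmannian, so an open subgroup $H'\subset H$ acts trivially on it. Put
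\[
T=\bigl((H'\times K^p)\backslash\Ig\bigr)\times Z.
\]
Then $\pi$ induces a morphism $\varpi:T\to\Shb^{\perf}$, and there is a projection $\operatorname{pr}:T\to\leaf^{\perf}$, which is open on $\OC$-points.

The torsor $\pi$ is trivial over the strictly henselian ring $\OC$, and every point of $X(b)$ with values in $\OC$ or $C$ has a $J_b(\Q_p)$-translate in $Z$. So $\varpi$ is surjective on $\OC$-points. Its fibres over $C$-points are countable, because $J_b(\Q_p)/H'$ is countable. Since $C$ is uncountable, $\varpi$ is quasi-finite. The Zariski closure $V'\subset\leaf\otimes_kC$ of $\operatorname{pr}(\varpi^{-1}(V))$ therefore has dimension less than $d$.

Cover $\leaf$ by finitely many irreducible affine opens. On each of them choose a nonzero function over $C$ that vanishes on $V'$, and apply Theorem \ref{Thm:Uniform} to its $\K$-span. This shows that $\Iso(V')\cap\leaf(\OC)$ is nowhere dense in $\leaf(\OC)$.

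If $\pi(z,\xi)$ is isogenous to a point of $V(C)$, then that point is $\pi(hz,\xi')$ for some $h\in\He$ and $\xi'\in Z(C)$, and so $hz$ maps into $V'$. Hence $\varpi^{-1}(\Iso(V))$ is contained in $\operatorname{pr}^{-1}(\Iso(V'))$, which is nowhere dense in $T(\OC)$. Lemma \ref{Lem:Descent} gives the first assertion.

Any central leaf $\leaf'$ is the image of $\Ig\times\{\xi\}$ for some $\xi\in Z(k)$. The second assertion follows by applying Lemma \ref{Lem:Descent} to the restriction of $\varpi$ to $((H'\times K^p)\backslash\Ig)\times\{\xi\}$, on which $\operatorname{pr}$ is finite \'etale.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Jets}]
By Theorem \ref{Thm:Dense}, the residue disc of $y$ in $\Shb(\OC)$ contains a non-empty open set disjoint from $\Iso(V)$. This open set contains a point $x$ defined over a finite extension $k(\!(s)\!)$ of $\K$. For large $n$ it contains every $k[\![s]\!]$-point congruent to $x$ modulo $s^n$. Take the jet $x\bmod s^n$.
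\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Jac}]
The stable curves of genus $g$ and $p$-rank at most $f$ form a locus of dimension $2g-3+f$ by \cite[Theorem 2.3]{FvdG}. So Theorem \ref{Thm:Dense} applies to the intersection of $\Shb$ with the closed Torelli locus.
\end{proof}

\subsection{Points that leave the Newton stratum}\label{Sec:Remaining}
Our argument depends on $U$ acting transitively on each residue disc of the Igusa variety. Near a $C$-point whose Newton polygon jumps under specialisation we have no such description. The same difficulty arises in the tube over $\mathbb{C}_p$ of a general point of $\Sh$. We do not know a substitute for Proposition \ref{Prop:Poly} in the missing directions, and this is why we do not obtain the conjecture of \cite{Fu1}. The following question is its remaining counterpart in characteristic $p$.

\begin{Question}
Let $\dim V<d$. Is the set of points isogenous to a point of $V$ nowhere dense in all of $\Shb(C)$?
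\end{Question}

\end{document}
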